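# The largest binary matroids with no affine geometry minor

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $t\ge0$ and all large $r$, we show that a simple rank-$r$ binary matroid with no $AG(t+3,2)$-minor has at most $2^t\binom{r-t+1}{2}+2^t-1$ elements, and that the extremal matroid is unique. For $t\geq1$ this was known only under the matroid minors structure hypothesis, which we do not use. We also classify all such matroids whose size reaches the maximum for rank $r-1$, and prove a stability theorem. The results extend to general minor-closed classes of binary matroids.

## 1. Introduction

Let a simple binary matroid be represented by a set $E_0$ of nonzero vectors. Its *$t$-fold cone* is represented by the nonzero vectors of $\mathbb F_2^t\times(E_0\cup\{0\})$. We use three families of rank-$r$ matroids.

- $K^t_r$ is the $t$-fold cone over $M(K_{r-t+1})$, represented by its incidence matrix. Its size is
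$$f_t(r)=2^t\binom{r-t+1}{2}+2^t-1 .$$
- $\widehat K^t_r$ is obtained from $K^t_r$ by adding $(0,v)$, where $v$ is the incidence vector of four vertices.
- $P^t_r$ is the $t$-fold cone over the generalized parallel connection of $M(K_{r-t})$ and $F_7$ along a triangle. Its size is $f_t(r-1)+2^{t+2}$.

### Previous results

Kung, Mayhew, Pivotto and Royle [10] proved that a simple binary matroid of rank $r\ge6$ with no $AG(3,2)$-minor has at most $f_0(r)$ elements, with equality only for $K^0_r$. They also proved that $P^0_r$ is the unique largest non-regular example for $r\ge7$. Geelen and Nelson [5] obtained the bound $f_0(r)$, for large $r$, in every minor-closed class of binary matroids that omits some $\widehat K^0_d$.

Nelson and Walsh [11] showed that $K^t_r$ is the unique extremal matroid of large rank when $AG(t+3,2)$ or $PG(t+2,2)$ is excluded. Grace and van Zwam [9] had earlier found the bound for $PG(3,2)$. Both results are **conditional** on the structure hypothesis of Geelen, Gerards and Whittle [3], whose announced proof has, to my knowledge, not appeared in full.

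Unconditionally, the Growth Rate Theorem [4] gives a bound $O_t(r^2)$. The sharper estimates of Geelen, Nelson and Walsh [7] do not apply for $t\ge1$, because these classes contain all $\mathbb Z_2$-lift matroids.

### New results

**Theorem 1.** *For every $t\ge0$ there is $r_0$ with the following property. Let $M$ be a simple binary matroid of rank $r\ge r_0$ with $|M|\ge f_t(r-1)$. Then $M$ has no $AG(t+3,2)$-minor if and only if it is isomorphic to a restriction of $K^t_r$ or of $P^t_r$.*

*In particular, among simple rank-$r$ binary matroids with no $AG(t+3,2)$-minor:*

1. *the maximum size is $f_t(r)$, attained only by $K^t_r$;*
2. *among those that are not restrictions of $K^t_r$, the maximum size is $f_t(r-1)+2^{t+2}$, attained only by $P^t_r$.*

*Statement 1 also holds with $PG(t+2,2)$ in place of $AG(t+3,2)$.*

We deduce this from a more general theorem.

**Theorem 2.** *Let $t\ge0$ and $d\ge t+5$, and let $\mathcal M$ be a minor-closed class of binary matroids that omits $K^{t+1}_d$. There are constants $c_0,\varepsilon_0,r_0>0$ such that the following hold for every simple $M\in\mathcal M$ of rank $r\ge r_0$.*

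**(a)** *$|M|\le f_t(r)+c_0r$.*

*Suppose that $\mathcal M$ also omits $\widehat K^t_d$.*

**(b)** *If $|M|\ge(1-\varepsilon_0)f_t(r)$, then $M$ has a flat $F$, of some rank $r-j$, such that $M|F$ is a restriction of $K^t_{r-j}$, every parallel class of $M/F$ has at most $2^{t+2}$ elements, and $|M|\le f_t(r)-2^{t-1}jr$.*

**(c)** *If $|M|\ge f_t(r-1)$, then $M$ is a restriction of $K^t_r$ or of $P^t_r$.*

For example, take any proper minor-closed class of binary matroids containing the graphic matroids, and let $t$ be largest such that it contains every $K^t_r$. Its size function is $f_t(r)+O(r)$. It equals $f_t(r)$ for all large $r$ exactly when the class omits some $\widehat K^t_d$.

Thus these binary extremal results of [11] become unconditional. The classification in Theorem 1, its statement 2 for $t\ge1$, and the stability statement (b) go beyond them. We give no explicit value of $r_0$, so the small thresholds of [10] for $t=0$ are not recovered.

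### Method

As in [10], we study the triangles through an element. The main step, Proposition 8, determines their structure for all but boundedly many elements of a highly connected matroid in which every element is in many triangles. The conclusion persists after a linear number of contractions. We use it to find a nearly complete group-labelled graph in a dense minor, and then undo the contractions one at a time.

The strategy of linking small restrictions to a clique minor comes from [5, 7]. Lemma 3 is a binary form of the spanning clique theorem of [6]. The use of packing to find short circuits in Lemma 7 follows [1]. We prove the versions that we need.

## 2. Preliminaries

Fix $t,d,\mathcal M$ as in Theorem 2(a), and put $q=2^t$. Unless indicated otherwise, constants and the words "bounded" and "large" depend only on $t$ and $d$.

A *configuration* is a finite set $E$ of binary vectors with $0\in E$. Its ambient space is its span $\langle E\rangle$, and $\operatorname{rk}$ denotes rank. For sets $Q,C$, write $Q/C$ for the image of $Q$ modulo $\langle C\rangle$. Vectors keep their names in quotients.

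The *minors* of $E$ are the configurations contained in $E/C$ for some $C\subseteq E$. Call $E$ *admissible* if the matroid of $E\setminus\{0\}$ is in $\mathcal M$. Minors of admissible configurations are admissible. None contains a $d$-dimensional subspace, since $K^{t+1}_d$ has rank $d$.

A *separation* is a cover $E=A\cup B$ by two non-spanning subsets. Its *order* is
$$\operatorname{rk}A+\operatorname{rk}B-\operatorname{rk}E=\dim(\langle A\rangle\cap\langle B\rangle).$$
The *link* of a nonzero $x\in E$ is $L_x=E\cap(E+x)$. Thus
$$|E|-|E/x|=|L_x|/2. \tag{1}$$

A *frame* $(W,S)$ consists of a subspace $W$ and a set $S$ of vectors, called *vertices*, such that no nonempty subset of $S$ of even size has its sum in $W$. An *edge* joining distinct $a,b\in S$, with *label* $w\in W$, is an element $a+b+w$ of $E$. Contracting this edge *merges* $a$ into $b$: the vector $a$ becomes $b+w$, and $(W,S\setminus\{a\})$ is a frame in the quotient. Adding a member of $W$ to a vertex changes labels but not the set of edges.

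If $\dim W=t$, the nonzero vectors of $W+S+S$ represent $K^t_{t+|S|-1}$. A *clique* is a set $S+S$ where $(\{0\},S)$ is a frame. In suitable coordinates it is the set of vectors of weight at most two. A clique has no separation, since any two nonempty cuts of a complete graph share an edge.

We use three matroid theorems.

**Growth rate [4].** There is a constant $\alpha\ge1$ such that $|E|-1\le\alpha(\operatorname{rk}E)^2$ for every admissible $E$.

**Clique minors [8].** For every $n$ there is $\lambda$ such that each configuration with $|E|-1>\lambda\operatorname{rk}E$ has a rank-$n$ clique as a minor.

**Tutte's linking theorem**, in the form given in [2]. Let $X,Y$ be subspaces of $\langle E\rangle$. Suppose that
$$\dim\big((X+\langle A\rangle)\cap(Y+\langle B\rangle)\big)\ge\dim X$$
for every partition $(A,B)$ of $E$. Then some $C\subseteq E$ satisfies $\langle C\rangle\cap X=\langle C\rangle\cap Y=\{0\}$ and $X\subseteq Y+\langle C\rangle$. (Adjoin bases of $X$ and $Y$ as new elements and apply the usual statement.)

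We also use Ramsey's theorem and two standard facts. An $n$-vertex graph with no $K_{N,N}$, for fixed $N$, has $o(n^2)$ edges (Kővári–Sós–Turán). Any $N$ vertices of a hypercube span at most $\frac12N\log_2N$ edges.

**Lemma 1.** *There is a constant $N_0$ with the following property. Let $(W,S)$ be a frame, where $W$ has basis $w_1,\dots,w_{t+1}$. Let $S_1,S_2\subseteq S$ be disjoint and completely joined by edges of label $0$. Suppose that some matching between $S_1$ and $S_2$ has $N_0$ edges of each label $w_i$. Then $E$ is not admissible.*

*Proof.* Choose $T\subseteq S_1$ with $|T|=d-t$. For all $a,b\in T$ and $w\in W$ with $a+b+w\ne0$, choose a path from $a$ to $b$, or a cycle if $a=b$, whose labels sum to $w$. To do so, use one matching edge for each $w_i$ in the expansion of $w$, and connect these by edges of label $0$. For large $N_0$, the interiors can be chosen disjoint from each other and from $T$.

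Contract all but the last edge of each path or cycle. The resulting minor contains $W+T+T$, which represents $K^{t+1}_d$. ∎

## 3. Tame links

The *nullity* of a finite set $Q$ is $\nu(Q)=|Q\setminus\{0\}|-\operatorname{rk}Q$. It is monotone under inclusion.

For $x\neq0$, call $(x,Q)$ *$k$-tame* if some subspace $U\ni x$ of dimension at most $t+1$ has $\nu(Q/U)\le k$. Otherwise call it *$k$-wild*. Wildness does not depend on the ambient space and is preserved by enlarging $Q$.

A nonzero $x\in E$ is $k$-tame or $k$-wild according as $(x,L_x)$ is. If $x$ is $k$-tame, then
$$|L_x|\le 2q(\operatorname{rk}E+k+1). \tag{2}$$

**Lemma 2.** *For every $k$ there is a constant $b_k$ such that the following hold.*

1. *If $(x,Q)$ is $k$-wild, then for all but at most $b_k$ vectors $e$, its image modulo $e$ is a $k$-wild pair.*
2. *Suppose that for every subspace $U\ni x$ of dimension at most $t+1$, the set $Q/U$ has a subset of size at most $\ell$ and nullity greater than $k$. Then $(x,Q')$ is $k$-wild for some $Q'\subseteq Q$ with $|Q'|\le b_k\ell$.*

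*Proof.* We first prove the following claim.

*If $\nu(D)>k$, there is a set $\Delta(D)$ of $O_k(1)$ nonzero vectors that meets every subspace $U$ with $\dim U\le t+2$ and $\nu(D/U)\le k$.*

We may assume $0\in D$. Call a circuit *short* if it has at most $2t+6$ elements. Starting from $D'=\{0\}$, repeatedly add a short circuit of $D$ not contained in $D'$. Stop after $k+1$ additions, or when none remains. Put $\Delta(D)=(D'+D')\setminus\{0\}$.

If $k+1$ circuits were added, then $\nu(D')>k$. The quotient by $U$ must then identify two members of $D'$, as required.

Otherwise $D'$ contains all short circuits. Choose a spanning tree on each fibre of $D\to D/U$. As $\nu(D/U)<\nu(D)$, this forest has
$$|D|-|D/U|>\dim(U\cap\langle D\rangle)$$
edges. The two ends of each edge have their sum in $U\cap\langle D\rangle$, so some nonempty set of at most $t+3$ edges has total sum zero. Its odd-degree vertices form a zero-sum set of size at most $2t+6$, which therefore lies in $D'$. Two of these vertices are in one fibre. This proves the claim.

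(1) Suppose $e\notin\langle x\rangle$ destroys wildness. Then some $U\ni x,e$ of dimension at most $t+2$ has $\nu(Q/U)\le k$. Start with $U_0=\langle x\rangle$. While $\dim U_0\le t+1$, we have $\nu(Q/U_0)>k$, so we can enlarge $U_0$ within $U$ by a member of $\Delta(Q/U_0)$. After $t+1$ steps we reach $U$. Hence there are $O_k(1)$ possibilities for $U$, and so for $e$.

(2) Build a tree of subspaces with root $\langle x\rangle$. At a node $U_0$, choose $Q_{U_0}\subseteq Q$ of size at most $\ell$ with $\nu(Q_{U_0}/U_0)>k$. If $\dim U_0\le t$, its children are its extensions by one member of $\Delta(Q_{U_0}/U_0)$. The tree has $O_k(1)$ nodes. Let $Q'$ be the union of the chosen sets.

Suppose $U$ witnesses that $(x,Q')$ is $k$-tame, and take a deepest node $U_0\subseteq U$. By the claim, $U/U_0$ meets $\Delta(Q_{U_0}/U_0)$. So $\dim U_0\le t$ and $U$ contains a child of $U_0$, a contradiction. ∎

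For a set $Y$ of coordinates, let $\mathbb F_2^Y$ be the space of vectors supported in $Y$.

**Lemma 3.** *Let $E\subseteq\mathbb F_2^n$ be admissible and contain the set $K$ of vectors of weight at most two. There are a coordinate set $Y$ and a subspace $W\supseteq\mathbb F_2^Y$ of bounded dimension such that $E\subseteq W+K$, and each vector of $W$ has weight $0$ or more than $6$ outside $Y$.*

*Proof.* We may assume $n\ge d$. Put $h=2^d$. We construct $z_1,z_2,\ldots\in E$ and bounded sets $\{1,\dots,d\}=Y_0\subseteq Y_1\subseteq\cdots$. Writing $W_j=\langle z_1,\dots,z_j\rangle+\mathbb F_2^{Y_j}$, we maintain the condition
$$\text{each vector of $W_j$ has weight $0$ or more than $4h$ outside $Y_j$.} \tag{3}$$
We are done if $E\subseteq W_j+K$ for some $j<h$. Otherwise, at each stage $j<h$, choose $z=z_{j+1}\in E\setminus(W_j+K)$.

Call a coordinate set $I$ a *test* if $|I|\le h$ and the sum of the coordinates in $I$ is $0$ on $W_j$ and $1$ on $z$. If $J\supseteq Y_j$ and $z\notin W_j+\mathbb F_2^J$, then there is a test disjoint from $J$. Indeed, a solvable system of $j+1$ linear equations has a solution of weight at most $j+1$.

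There are three disjoint tests. If all vectors of $z+W_j$ have weight greater than $2h$ outside $Y_j$, choose the tests successively. Otherwise some $y\in z+W_j$ vanishes on $Y_j$ and has weight between $3$ and $2h$. Fix three coordinates $i_1,i_2,i_3$ in its support. For the $p$-th test, let $J$ consist of $Y_j$, the earlier tests, and $\operatorname{supp}(y)\setminus\{i_p\}$. Then $i_p\notin J$, and $J\cup\{i_p\}$ has at most $4h$ coordinates outside $Y_j$. So (3) gives $z\notin W_j+\mathbb F_2^J$.

Add the three tests to $Y_j$ to form $Y_{j+1}$. While (3) fails for $j+1$, add the support of an offending vector as well. Each such addition lowers $\dim(W_{j+1}/\mathbb F_2^{Y_{j+1}})$, so there are at most $h$ of them.

Suppose we reach $j=h$. Contract unit vectors to remove every coordinate outside $Y_0$ and the tests. Contract weight-two vectors to identify the unit vectors within each test. The resulting minor has a spanning clique whose vertices are $0,e_1,\dots,e_d$ and three vectors $a_j,a_j',a_j''$ for each $j\le h$. Moreover
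$$z_j=a_j+a_j'+a_j''+v_j,$$
where $v_j$ is spanned by $T=\langle e_1,\dots,e_d\rangle$ and the earlier triples.

We now map the triples into $T$, in order. Let $\Sigma$ be the set of images in $T$ of vertices so far, initially $\{0,e_1,\dots,e_d\}$. At step $j$ we have $v_j\in T$.

If $\Sigma\neq T$, then $\Sigma$ is not a subspace, so $|\Sigma+\Sigma|>|\Sigma|$. Choose $\sigma,\sigma'\in\Sigma$ with $\sigma+\sigma'+v_j\notin\Sigma$, and contract $a_j+\sigma$, $a_j'+\sigma'$ and $z_j$. The span of $T$ and the later triples embeds in the quotient, and $a_j''$ becomes a new member of $\Sigma$.

Within $h$ steps we get $\Sigma=T$. The minor contains $\Sigma$, contradicting admissibility. ∎

**Lemma 4.** *There are constants $s,k$ such that, in an admissible configuration with a spanning clique, the set of $k$-wild elements has rank less than $s$.*

*Proof.* Take $W,Y$ from Lemma 3. Each $z\in E$ is uniquely $w+\bar z$, where $w\in W$ and $\bar z$ has weight at most two and vanishes on $Y$. If three elements sum to zero, so do their barred parts.

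For $w\in W$, let $G_w$ be the graph of pairs $ij$ outside $Y$ with $e_i+e_j+w\in E$. Call $w$ *popular* if $G_w$ has a matching of size $(t+1)(2N_0+1)$.

The popular vectors span a space $U_0$ of dimension at most $t$. Otherwise take $t+1$ independent ones, and discard $t+1$ coordinates on which their span projects injectively. Their span and the remaining unit vectors form a frame. Greedily choosing disjoint matchings in it contradicts Lemma 1.

Let $Z$ be a bounded set of coordinates covering all edges of all $G_w$ with $w$ unpopular. Consider $x\in E\setminus(W+\mathbb F_2^Z)$. The support of $\bar x$ contains some $i\notin Z$. In each pair $\{p,p+x\}\subseteq E$, exactly one barred part has $i$ in its support, say $\bar p$. Apart from at most $|W|(|Z|+1)$ possibilities, we have $p\in e_i+e_j+U_0$ for some $j\neq i$.

The vectors $e_i+e_j$ with $j\ne i$ are independent. Hence, for $U=U_0+\langle x\rangle$,
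$$\nu(L_x/U)\le |W|(|Z|+1)+t+1 .$$
Both this number and $\dim(W+\mathbb F_2^Z)$ are bounded. ∎

Fix these constants $s$ and $k$.

## 4. Linking to a clique

**Lemma 5.** *For every $m\ge1$ there is $n\geq m$ with the following property. Suppose $E$ has a rank-$n$ clique minor and no separation of order less than $m$. Let $X\subseteq\langle E\rangle$ be a subspace of dimension at most $m$. Then there is $C\subseteq E$ such that $\langle C\rangle\cap X=\{0\}$ and $E/C$ contains a clique whose span contains the image of $X$.*

*Proof.* Enlarge $X$ to dimension $m$. Let $K$ be the standard clique in $\mathbb F_2^n$. We prove the conclusion, by induction on $\operatorname{rk}E$, whenever there is a linear surjection $\theta:\langle E\rangle\to\mathbb F_2^n$ such that:

- (i) $K\subseteq\theta(E)\cup\theta(X)$;
- (ii) $\ker\theta\subseteq X+\langle E\cap\ker\theta\rangle$;
- (iii) $\dim((X+\langle A\rangle)\cap\langle B\rangle)\ge m$ whenever $E=A\cup B$ and $\theta(B)$ spans $\mathbb F_2^n$.

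A contraction of $E$ with a spanning rank-$n$ clique gives such a map. Condition (iii) is immediate if $A$ or $B$ spans, and follows from the connectivity hypothesis otherwise.

*Case 1: some $e\in E\cap\ker\theta$ lies outside $X$.*

Conditions (i) and (ii) pass to $E/e$. If (iii) does too, apply induction. Otherwise, taking preimages gives a cover $E=A\cup B$ with $0,e\in A\cap B$ and $\theta(B)$ spanning, for which
$$G=(X+\langle A\rangle)\cap\langle B\rangle$$
has dimension exactly $m$. Since $e\in G\setminus X$, we have $X\not\subseteq\langle B\rangle$. So $\operatorname{rk}B<\operatorname{rk}E$.

We check the three conditions for $B$, $G$ and the restriction of $\theta$. By (ii), each vector of $\ker\theta$ has the form $v'+b'$ with $v'\in X+\langle A\rangle$ and $b'\in\langle B\cap\ker\theta\rangle$. If that vector is in $\langle B\rangle$, then $v'\in G$. This proves (ii).

Given $v\in X+\langle A\rangle$, choose $b\in\langle B\rangle$ with $\theta(b)=\theta(v)$, and write $v+b=v'+b'$ as above. Then $b+b'\in G$ has image $\theta(v)$. This proves (i).

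If $B=A'\cup B'$, the modular law gives
$$(G+\langle A'\rangle)\cap\langle B'\rangle=(X+\langle A\cup A'\rangle)\cap\langle B'\rangle ,$$
which proves (iii).

By (iii) for $E$, Tutte's theorem applies to $X$ and $\langle B\rangle$. The resulting set $C_1$ lies in $A$, so $X\subseteq G+\langle C_1\rangle$. Thus $\langle B\rangle$ embeds modulo $C_1$, and $X$ and $G$ have the same image. Induction applied to $B$ and $G$ finishes this case.

*Case 2: $E\cap\ker\theta\subseteq X$.*

Now $\ker\theta\subseteq X$ by (ii). Choose a set $I$ of $n-m$ coordinates with $\mathbb F_2^I\cap\theta(X)=\{0\}$. By (i), $E$ contains preimages $a_i$ of $e_i$ for $i\in I$. It also contains vectors $a_i+a_j+w_{ij}$ with $w_{ij}\in\ker\theta$, for distinct $i,j\in I$.

There are at most $2^m$ values of $w_{ij}$. For large $n$, Ramsey's theorem gives $3m+2$ indices on which $w_{ij}$ is a constant $w$. Let $S_1$ consist of $m+1$ of these $a_i$, and let $S_2$ consist of $a_j+w$ for the other $2m+1$ indices. Then $S_1\cup S_2$ is independent and $S_1+S_2\subseteq E$.

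Put $Y=\langle S_1+S_2\rangle$, and consider a partition $(A,B)$ of $E$. If $\theta(B)$ spans, (iii) gives Tutte's condition for $X,Y$. Otherwise, since $K$ has no separation, (i) gives $\theta(X+\langle A\rangle)=\mathbb F_2^n$. Then $X+\langle A\rangle=\langle E\rangle\supseteq Y$, and the condition holds again. After a contraction under which both spaces embed, we may therefore assume $X\subseteq Y$.

Merge each vertex of $S_1$ with a different vertex of $S_2$. Then merge each remaining vertex of $S_2$ into one of these pairs. At every step there are at least $m+1$ independent edges to choose from, so we can contract one outside the current image of $X$. In the end $X$ still embeds, and $S_1+S_2$ has become a clique spanning the image of $Y$. ∎

## 5. Links in highly connected configurations

Call a nonzero $x\in E$ *$\ell$-good* if there is a subspace $U\ni x$ of dimension at most $t+1$ such that every subset of $L_x/U$ of size at most $\ell$ has nullity at most $k$.

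Put $m=s(b_k+1)$, and take $n$ from Lemma 5.

**Lemma 6.** *Let $E$ be admissible and $\ell\ge1$. Suppose that, for every $C\subseteq E$ with $|C|\le m\ell$, the configuration $E/C$ has a rank-$n$ clique minor and no separation of order less than $m$. Then the set of nonzero elements that are not $\ell$-good has rank less than $s$.*

*Proof.* Suppose $x_1,\dots,x_s$ are independent and not $\ell$-good. Lemma 2(2) gives $k$-wild pairs $(x_i,Q_i)$ with $Q_i\subseteq L_{x_i}$ and $|Q_i|\le b_k\ell$. Let $R=\bigcup_i(Q_i\cup\{x_i\})$, so $|R|\le m\ell$.

Choose a maximal $C\subseteq R$ such that, modulo $C$, the $x_i$ remain independent and all these pairs remain $k$-wild. Every element of $R/C$ is then in $\langle x_1,\dots,x_s\rangle$, or is an exceptional vector of Lemma 2(1) for some pair. Hence $\operatorname{rk}(R/C)\le m$.

Apply Lemma 5 to $E/C$ and $X=\langle R/C\rangle$, and restrict to the span of the resulting clique. In this minor the $x_i$ are independent and $k$-wild, contradicting Lemma 4. ∎

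**Lemma 7.** *For every $\beta>0$ there is $k(\beta)$ with the following property. If $E$ is admissible, $\ell\ge4(k+1)$, and $x$ is $\ell$-good with $\operatorname{rk}L_x\le\beta\ell$, then $x$ is $k(\beta)$-tame.*

*Proof.* Let $U$ witness goodness. Write $D=L_x/U$ in coordinates given by a basis contained in $D$, and put $\tau=\ell/(2k+2)\ge2$. Among the nonzero non-basis vectors, repeatedly find two at Hamming distance at most $\tau$ and discard one of them.

Each step gives a zero-sum subset of $D$ of size at most $\tau+2\le2\tau$. This subset contains the discarded vector, which is absent from all later subsets. So $k+1$ steps would give a set of size at most $\ell$ and nullity greater than $k$. Hence the process ends with $N\ge\nu(D)-k$ vectors at pairwise distances greater than $\tau$. Assume $N\ge2$.

A random coordinate distinguishes any given two of these vectors with probability at least $\eta=1/((2k+2)\beta)$. By the union bound, some set of at most $p=\lceil2\eta^{-1}\ln N\rceil$ coordinates distinguishes them all.

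In $L_x$, contract preimages of the other basis vectors. This gives an admissible configuration of rank at most $p+t+1$ with at least $N$ members. Thus $N\le\alpha(p+t+1)^2+1$, which bounds $N$ in terms of $\beta$. ∎

Put $\gamma=1/(2+2\alpha)\le1/4$. Call an admissible rank-$r$ configuration *thick* if every link has size at least $r$, and every separation $(A,B)$ has order at least $\gamma\min(\operatorname{rk}A,\operatorname{rk}B)$.

**Proposition 8.** *There are constants $c>0$ and $k_1$ with the following property. If $E$ is thick of large rank $r$, and $C\subseteq E$ has $|C|\le cr$, then the set of $k_1$-wild elements of $E/C$ has rank less than $s$.*

*Proof.* Every link of $E$ has rank at least $\sqrt{(r-1)/\alpha}$. Let $\mu$ be least such that the elements with $\operatorname{rk}L_x\le\mu$ span a space of dimension at least $s$. Then $\sqrt{(r-1)/\alpha}\le\mu\le r$. The elements with $\operatorname{rk}L_x<\mu$ span a space $X_0$ of dimension less than $s$.

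Let $(A,B)$ be a separation. For $x\in E\setminus\langle B\rangle$, each pair $\{p,p+x\}$ has a member outside $\langle B\rangle$. So $L_x$ lies in the span of $E\setminus\langle B\rangle$. This set therefore has rank at least $s$, and we may choose $x$ in it outside $X_0$. It follows that $\operatorname{rk}A\ge\mu$, and likewise $\operatorname{rk}B\ge\mu$. Every separation thus has order at least $\gamma\mu$.

Now let $|C|\le\gamma\mu/2$. Taking preimages shows that every separation of $E/C$ has order at least $\gamma\mu/2\ge m$.

The images of elements outside $X_0$ include at least $r/2$ independent vectors. Each has a link of size at least $\mu-|C|\ge\mu/2$ in $E/C$. In a basis containing these vectors, $E/C$ spans at least $r\mu/8$ hypercube edges. Hence
$$\frac{|E/C|}{r}\ge\frac{\mu}{4\log_2(\alpha r^2+1)} .$$
The right side tends to infinity with $r$, so $E/C$ has a rank-$n$ clique minor.

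Consequently, Lemma 6 applies with $\ell=\gamma\mu/(4m)$ to every $E/C$ with $|C|\le\gamma\mu/4$.

First take $C=\varnothing$. By the definition of $\mu$, some $\ell$-good element $x$ has $\operatorname{rk}L_x\le\mu$. Lemma 7 gives $\nu(L_x/U)=O(1)$ for some $U$ of dimension at most $t+1$. So
$$r\le|L_x|\le2q(\mu+O(1)),$$
and $\mu\ge r/(4q)$.

In particular, $r/\ell$ is bounded by a constant. Lemma 7 now applies to every $\ell$-good element of every $E/C$ with $|C|\le\gamma\mu/4$. Take $c=\gamma/(16q)$. ∎

From now on, *tame* and *wild* refer to $k_1$.

**Proof of Theorem 2(a).** Let $p(y)=qy^2/2+\Lambda y$, where $\Lambda$ is a large constant. Suppose $E$ is admissible with $|E|-1>p(r)$, and that its rank $r$ is least possible. Then $\Lambda<\alpha r$, so $r$ is large. By minimality and (1), every link satisfies
$$|L_x|/2>q(r-\tfrac12)+\Lambda. \tag{4}$$

Consider a separation with ranks $a\le b=r-j$. Its order is $a-j$. Minimality gives $p(r)<p(a)+p(b)$, so
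$$\frac ja<\frac{qa/2+\Lambda}{q(r+b)/2+\Lambda}\le1-\frac{qr/2}{qr+\alpha r}\le1-\gamma .$$
Thus $E$ is thick, and has a tame element by Proposition 8. For large $\Lambda$, (2) contradicts (4). ∎

## 6. Cores

From now on, assume that $\mathcal M$ also omits $\widehat K^t_d$.

A *core* of $E$ is a frame $(U,S)$ with $\dim U=t$, together with an ordering of $S$, such that:

- $S$ begins with disjoint sets $S_1,S_2$, of sizes $2d$ and $2d+3$, with $S_1+S_2+U\subseteq E$;
- every later vertex is joined by edges to at least four earlier vertices.

Its *span* is $F=U+\langle S+S\rangle$. This space is spanned by $E\cap F$. A core is *maximal* if no vertex can be appended to it.

**Lemma 9.** *Let $(U,S)$ be a core, with span $F$, of an admissible configuration $E$.*

1. *$E\cap F\subseteq U+S+S$.*
2. *If the core is maximal and $z\in E\setminus F$, then there are distinct $a_1,a_2,a_3\in S$ with*
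$$E\cap(z+F)\subseteq z+U+\langle a_1+a_2,\ a_1+a_3\rangle .$$
*In particular, $|E\cap(z+F)|\le4q$.*

*Proof.* (1) Each $z\in E\cap F$ is uniquely $u+\sum_{a\in T}a$, with $u\in U$ and $T\subseteq S$ of even size. Suppose $|T|\ge4$.

A merge changes $|T|$ only if both vertices are in $T$, and then lowers it by two. So a vertex with four specified neighbours can be merged into one of them while keeping $|T|\ge4$.

Use this to eliminate the later vertices in reverse order. Next use it to merge each vertex of $S_1$ with a different vertex of $S_2$, and then to merge the three remaining vertices into these pairs. We obtain $2d$ vertices, any two joined by edges with all labels in $U$, and still $|T|\ge4$.

At most $d-2$ further merges within $T$ give $|T|=4$. Absorb the $U$-component of $z$ into a vertex of $T$. The minor now contains $\widehat K^t_d$, a contradiction.

(2) The core survives the contraction of $z$. Applying (1) in such contractions shows that the sum of any two members of $E\cap(z+F)$ lies in $U+S+S$.

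Modulo $U$, the nonzero sums $z+z'$, for $z'\in E\cap(z+F)$, therefore correspond to pairwise intersecting pairs of vertices. These pairs form a triangle or a star. A triangle gives the conclusion, as does a star with at most two pairs.

If they form a star with centre $a$ and at least three pairs, then $z+a$ can be appended as a vertex with at least four neighbours. This contradicts maximality. ∎

Call an admissible rank-$r$ configuration *structured* if it has a maximal core whose span $F$ has codimension $j\le r/(16\alpha)$.

Put $g(y)=f_t(y)+1$, so that $g(y)-g(y-1)=q(y-t)$. If $E$ is structured, then $E/F$ is admissible, and Lemma 9 gives
$$|E\cap F|\le g(r-j),\qquad |E\setminus F|\le4q\alpha j^2\le qjr/4. \tag{5}$$
For large $r$, each increment of $g$ between $r-j$ and $r$ is at least $0.9qr$. Hence
$$|E|\le g(r)-qjr/2,\qquad\text{and}\qquad |E|<g(r-1)\ \text{ if }j\ge2. \tag{6}$$

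Put $\delta=1/(200q\alpha)$.

**Lemma 10.** *Let $E$ be admissible of large rank $r$. If some frame $(W,S)$ with $\dim W\le t+1$ has at least $(1-\delta)qr^2/2$ edges, then $E$ is structured.*

*Proof.* Note that $|S|\le r+1$. Colour each pair of vertices by the set of labels of its edges. There are boundedly many colours.

Only $o(r^2)$ pairs have a label set of affine dimension $t+1$. Otherwise one such colour contains a large complete bipartite graph. After translating one side by a label, the label set contains $0$ and a basis of $W$, contrary to Lemma 1.

Every other pair has at most $q$ labels, with equality only if they form a coset of a $t$-dimensional subspace. Let $G$ be the graph of pairs whose label set is such a coset. Counting edges of the frame gives
$$|E(G)|\ge(1-q\delta-o(1))r^2/2 .$$
So the set $S'$ of vertices of degree at least $0.9r$ in $G$ satisfies $|S'|\ge(1-11q\delta)r$. In particular, $G[S']$ has minimum degree at least $0.8r$.

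Thus $G[S']$ contains a monochromatic $K_{N,N}$ with $N=\max(2d+3,32q^2)$. Translate one side so that its label set is a subspace $U$. Its $2N$ vertices then form a core. Extend this to a maximal core, with span $F$.

These $2N$ vertices lie in one coset of $F+W$. Let $S''$ be the set of all vertices of $S$ in that coset. The edges from a vertex of $S\setminus S''$ to $S''$ lie in a single nonzero coset of $F+W$. By Lemma 9(2), there are at most $4q|W|\le8q^2$ of them.

Counting the neighbours of the $2N$ vertices gives
$$2N\cdot0.9r\le2N|S''|+8q^2(r+1),$$
so $|S''|\ge r/2$. Every vertex of $S'$ now has more than $8q^2$ neighbours in $S''$, and hence belongs to $S''$. Therefore
$$\dim F\ge|S'|-1\ge(1-12q\delta)r\ge r-\frac r{16\alpha}.\qquad∎$$

Put $\varepsilon_1=\delta/10$. Call a rank-$r$ configuration *dense* if it has at least $(1-\varepsilon_1)qr^2/2$ members.

**Lemma 11.** *Let $E$ be admissible of large rank $r$. Let $E'$ be a single-element contraction of $E$, or a configuration contained in $E$ of rank at least $(1-\varepsilon_1)r$. If $E'$ is dense and structured, then $E$ is structured.*

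*Proof.* Let $r'=\operatorname{rk}E'$. By (6), the core witnessing that $E'$ is structured has codimension at most $2\varepsilon_1r'$. By (5), its number of edges is at least
$$|E'|-16q\alpha\varepsilon_1^2r'^2-q\ \ge\ (1-2\varepsilon_1)qr'^2/2\ \ge\ (1-\delta)qr^2/2 .$$
If $E'\subseteq E$, apply Lemma 10 to this frame. If $E'=E/x$, lift the vertices and replace $U$ by its preimage, which has dimension $t+1$. Every edge lifts to an edge, so Lemma 10 applies again. ∎

## 7. Stability and the exact results

Fix a constant $\varepsilon>0$ with
$$\varepsilon\le\min\left\{\frac1{54\alpha},\ \frac c{6sq},\ \frac{\varepsilon_1}{25sq}\right\}.$$

**Proposition 12.** *For a sufficiently large constant $\Lambda$, every admissible rank-$r$ configuration with $|E|\ge p(r):=(1-\varepsilon)qr^2/2+\Lambda$ is structured.*

*Proof.* Take a counterexample $E$ of least rank $r$. Since $\Lambda$ is large, so is $r$. By minimality and Lemma 11, every $E'$ as in that lemma with rank $r'<r$ has $|E'|<p(r')$. In particular, (1) gives
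$$|L_x|\ge(1-2\varepsilon)\,2qr\qquad\text{for all nonzero }x\in E. \tag{7}$$

*Step 1: $E$ is thick.* Consider a separation $(A,B)$ with ranks $a\le b=r-j$. We may assume that both sides contain $0$.

If $j\le6\varepsilon r$, then $|B|<p(b)$. Hence
$$\alpha a^2\ge|E\setminus B|>p(r)-p(b)\ge jr/4\ge j^2/(24\varepsilon),$$
and $j\le2a/3$.

If $j>6\varepsilon r$, apply Theorem 2(a) to both sides to get $a^2+b^2\ge(1-2\varepsilon)r^2$. Then
$$a^2\ge j(r+b)-jr/3\ge5ja/3 .$$

In both cases the order $a-j$ is at least $a/3\ge\gamma a$. With (7), this proves that $E$ is thick.

*Step 2: some links stay large under contraction.* By Proposition 8 there are independent tame elements $x_1,\dots,x_s$. Let $U_1,\dots,U_s$ witness their tameness.

The link $L_{x_i}$ meets at most $r+k_1+1$ cosets of $U_i$. So (7) forces $\dim U_i=t+1$, and the number of cosets wholly contained in $L_{x_i}$ is at least
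$$|L_{x_i}|-(2q-1)(r+k_1+1)\ge(1-4q\varepsilon)r-O(1).$$
Modulo $U_i$, these cosets have nullity at most $k_1$, and hence rank at least $(1-5q\varepsilon)r$. Therefore, in any rank-$r'$ contraction of $E$ under which $U_i$ embeds,
$$|L_{x_i}|\ge2q(r'-5q\varepsilon r). \tag{8}$$

*Step 3: a sequence of contractions.* We contract elements one at a time. Links and tameness now refer to the current configuration.

Call an element *available* if it is tame and its contraction does all of the following:

- keeps $x_1,\dots,x_s$ independent;
- keeps every $U_i$ embedded;
- keeps wild each $x_i$ that is currently wild.

While at most $cr$ elements have been contracted, all but boundedly many elements are available. This follows from Proposition 8 and Lemma 2(1).

Run phases $i=1,\dots,s$. In phase $i$, as long as $x_i$ is tame and some available element lies outside $L_{x_i}+L_{x_i}$, contract such an element. If the phase ends with $x_i$ wild, begin the next phase. Otherwise stop.

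A step in phase $i$ lowers the rank by one and does not decrease $|L_{x_i}|$. Comparing (8) at the start of the phase with (2) shows that the phase has at most $6q\varepsilon r$ steps. So there are at most $6sq\varepsilon r\le cr$ steps in total.

If all phases ended with $x_i$ wild, we would have $s$ independent wild elements, contrary to Proposition 8. The process therefore stops at a configuration $E^*$ with a tame element $x$ such that all but boundedly many elements of $E^*$ lie in $L_x+L_x$.

*Step 4: returning to $E$.* Every contracted element was tame. By (1) and (2), each step lost at most $2qr$ elements. So each configuration in the sequence has size at least
$$(1-\varepsilon-24sq\varepsilon)qr^2/2\ge(1-\varepsilon_1)qr^2/2,$$
and is dense.

Let $U$ witness the tameness of $x$ in $E^*$. Let $S$ consist of $0$ and preimages of a basis contained in $L_x/U$. Then $(U,S)$ is a frame, and all but boundedly many members of $L_x$ lie in $S+U$. Since $|L_x|=O(r)$, all but $O(r)$ elements of $E^*$ are edges of this frame.

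By Lemma 10, $E^*$ is structured. Applying Lemma 11 backwards along the sequence shows that $E$ is structured, a contradiction. ∎

**Proof of Theorem 2(b) and (c).** Take $\varepsilon_0=\varepsilon/2$, and let $E$ be a representation of $M$ together with $0$. For large $r$, either size hypothesis implies that $E$ is structured. Lemma 9 and (6) give (b).

If $|M|\ge f_t(r-1)$, then (6) gives $j\le1$. If $j=0$, then $E\subseteq U+S+S$, which represents $K^t_r$. If $j=1$, then Lemma 9 gives
$$E\subseteq(U+S+S)\cup\big(z+U+\langle a_1+a_2,\ a_1+a_3\rangle\big),$$
which represents $P^t_r$. ∎

**Proof of Theorem 1.** A copy of $AG(t+3,2)$ is an affine subspace of dimension $t+3$ that avoids $0$.

We first check that Theorem 2 applies with $d=t+5$, using constructions that also appear in [11]. In $K^{t+1}_d$, the edges over a $4$-cycle, with all their labels, form a copy of $AG(t+3,2)$. In $\widehat K^t_d$, name the six vertices $a_1,\dots,a_4,b,b'$ so that the extra element is $a_1+\dots+a_4$. After contracting it, the set $\{a_1,\dots,a_4\}+\{b,b'\}+U$ becomes
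$$a_1+b+U+\langle a_1+a_2,\ a_1+a_3,\ b+b'\rangle ,$$
which is again a copy. So Theorem 2(c) gives the forward implication.

For the converse, first let $t=0$. Every contraction of $K^0_r$ or $P^0_r$ is a clique $K$, or has the form $K\cup(z+T)$, where $z\notin\langle K\rangle$ and $T\subseteq K$ is a subspace of dimension at most two.

Since $AG(3,2)$ is not graphic, a copy of it would have to be $(z+T)\cup(y+T)$, with $\dim T=2$ and $y+T\subseteq K\setminus\{0\}$. The edge $y$ would then share exactly one vertex with each edge of the triangle $T\setminus\{0\}$. This is impossible by parity.

For general $t$, suppose a contraction of $K^t_r$ or $P^t_r$ contains a copy of $AG(t+3,2)$. Factor out the image of $\mathbb F_2^t$. The result is a contraction of $K^0_{r-t}$ or $P^0_{r-t}$ containing an affine subspace of linear rank at least four. Such a subspace contains $AG(3,2)$, a contradiction.

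The same quotient shows that $K^t_r$ has no $PG(t+2,2)$-minor, since a clique contains no $F_7$. On the other hand, $P^t_r$ contains $PG(t+2,2)$, so it is not a restriction of $K^t_r$. Statements 1 and 2 follow.

Finally, $PG(t+2,2)$ is a minor of $AG(t+3,2)$, so statement 1 also holds when $PG(t+2,2)$ is excluded. ∎

## References

1. J. Davies, M. Hatzel, K. Knauer, R. McCarty, T. Ueckerdt, *Girth in $GF(q)$-representable matroids*, arXiv:2504.21797.
2. J. Geelen, B. Gerards, G. Whittle, *Excluding a planar graph from $GF(q)$-representable matroids*, J. Combin. Theory Ser. B 97 (2007), 971–998.
3. J. Geelen, B. Gerards, G. Whittle, *The highly connected matroids in minor-closed classes*, Ann. Comb. 19 (2015), 107–123.
4. J. Geelen, J. P. S. Kung, G. Whittle, *Growth rates of minor-closed classes of matroids*, J. Combin. Theory Ser. B 99 (2009), 420–427.
5. J. Geelen, P. Nelson, *Matroids denser than a clique*, J. Combin. Theory Ser. B 114 (2015), 51–69.
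6. J. Geelen, P. Nelson, *The structure of matroids with a spanning clique or projective geometry*, arXiv:1602.05132.
7. J. Geelen, P. Nelson, Z. Walsh, *Excluding a line from $\mathbb C$-representable matroids*, arXiv:2101.12000.
8. J. Geelen, G. Whittle, *Cliques in dense $GF(q)$-representable matroids*, J. Combin. Theory Ser. B 87 (2003), 264–269.
9. K. Grace, S. H. M. van Zwam, *Templates for binary matroids*, arXiv:1605.08098.
10. J. P. S. Kung, D. Mayhew, I. Pivotto, G. F. Royle, *Maximum size binary matroids with no $AG(3,2)$-minor are graphic*, SIAM J. Discrete Math. 28 (2014), 1559–1577.
11. P. Nelson, Z. Walsh, *The extremal function for geometry minors of matroids over prime fields*, arXiv:1703.03755.
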